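\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ch}{\mathbf{e}}

\begin{document}

\title{Randomisation of Bootstrap Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a walk whose $\pm1$ increments form a stationary sequence, and recycle these increments repeatedly by multiplying neighbours. We show that the recycled walks converge to the simple symmetric random walk along a set of iterates of density one, provided only that the increments have positive entropy and that the shift by two steps is ergodic. Neither condition can be dropped, and no mixing is assumed. Moreover, the iterates of almost every realisation are equidistributed; this is an analogue in positive characteristic of Host's theorem on normal numbers. Both results are extended to every non-trivial linear cellular automaton over a prime field, and to increments in a finite nilpotent group. The convergence in law holds on lattices of any dimension.
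\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\xi_1,\xi_2,\ldots$ be random signs. The forward and backward bootstrap operators
$$(\Delta\xi)_n=\xi_1\xi_2\cdots\xi_n,\qquad(\Delta^{-1}\xi)_1=\xi_1,\quad(\Delta^{-1}\xi)_n=\xi_{n-1}\xi_n\quad(n\geq2)$$
produce from them an array of increments and a family of walks,
$$\eta_{K,n}=(\Delta^K\xi)_n,\qquad Y_{K,n}=\sum_{m=1}^n\eta_{K,m},\qquad K\in\ZZ.$$
Suppose that the $\xi_n$ are independent and symmetric. Then each $Y_K$ is a simple symmetric random walk, and Collevecchio, Hamza and Shi \cite{CHS} proved that, for every $L$,
\begin{equation}\label{fclt}
\frac1{\sqrt n}\big(Y_{0,\lfloor nt\rfloor},\ldots,Y_{L,\lfloor nt\rfloor}\big)_{t\in[0,1]}
\end{equation}
converges weakly to a standard $(L+1)$-dimensional Brownian motion. Independent biased increments were treated in \cite{CHL}.

We ask what bootstrapping does to increments that are merely stationary. When does it remove their bias and their dependence, and leave the simple symmetric random walk?

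As noted in \cite{CHS}, the array $\eta_{K,n}$ is the space-time diagram of a linear cellular automaton. In that language our question is the randomisation problem, which goes back to the work of Miyamoto \cite{Miyamoto} and Lind \cite{Lind} on independent inputs (see also \cite{CaiLuo}). Ferrari, Maass, Mart\'{\i}nez and Ney \cite{FMMN} dealt with chains with complete connections and summable decay. Pivato and Yassawi \cite{PY1,PY2,PY3} dealt with general linear rules and with inputs whose Fourier coefficients decay in a suitable sense. Hellouin de Menibus, Salo and Theyssier \cite{HST} determined which abelian automata randomise harmonically mixing inputs. All of these results impose a specific form of weak dependence on the input.

Entropy, by contrast, has been used for laws that are already invariant under the automaton. Host, Maass and Mart\'{\i}nez \cite{HMM} showed that, under an ergodicity assumption, such a law is uniform if its entropy is positive. On the circle, the corresponding rigidity theorem of Rudolph \cite{Rudolph} was strengthened by Host \cite{Host} to a convergence theorem: for an ergodic $\times2$-invariant measure of positive entropy, almost every point is normal in base $3$. Host's proof uses the fact that the powers of $3$ fill a positive proportion of the residues modulo $2^n$. This has no counterpart here, since $1+x$ has fewer than $2n$ distinct powers in $\FF_2[x]/(x^n)$.

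We prove that positive entropy is nevertheless enough, once an obvious periodic obstruction is excluded. The iterates then converge in law along a set of density one, become independent of the input, and are almost surely equidistributed. As far as we know, even the convergence in law had not been established for general factors of independent sequences.

The proof follows the entropy of the $k$th iterate sampled at every $2^j$th site. This entropy depends only on $k$ modulo $2^j$ and increases with $j$. We show that it can stall below its maximum only if the input has a periodic factor. The gain of entropy under convolution was exploited by Lindenstrauss, Meiri and Peres \cite{LMP}, and following an entropy along the digits of an index is an idea familiar from Ar{\i}kan's polarisation \cite{Arikan}.

The method is algebraic and gives no rate. It does not classify inputs of zero entropy, and it does not apply to the general recycling rules of \cite{CHSW}. These include the discrete L\'evy transformation, whose Brownian version was recently shown to be exact by Ling \cite{Ling}.

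Section \ref{simple} states the results for $\pm1$ increments. Section \ref{setup} sets up the general model and the entropy estimates. The randomisation theorem is proved in Section \ref{main}, and the remaining proofs are collected in Section \ref{proofs}.

\section{Simple bootstrap walks with stationary increments}\label{simple}

Let $\xi=(\xi_n)_{n\in\ZZ}$ be a stationary sequence of signs, and build $\eta_{K,n}$ from $\xi_1,\xi_2,\ldots$ as in Section \ref{intro}. We shall use two assumptions.
\begin{itemize}
\item[(A1)] The entropy $\lim_nn^{-1}H(\xi_1,\ldots,\xi_n)$ is positive.
\item[(A2)] The sequence of pairs $(\xi_{2n},\xi_{2n+1})_{n\in\ZZ}$ is ergodic.
\end{itemize}
Both hold for every weakly mixing sequence of positive entropy, and in particular for every non-constant sequence with a trivial tail.

For $K\geq0$, discarding the first $K$ increments of $Y_{-K}$ leaves the stationary sequence
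$$\zeta^K_n=\eta_{-K,K+n}=\prod_{i=0}^K\xi_{n+i}^{\binom Ki},\qquad n\geq1.$$
Let $\lambda$ be the law of a sequence of independent symmetric signs. A set of integers is called periodic if it is a union of residue classes to some modulus.

\begin{theorem}\label{backward}
Assume (A1) and (A2).
\begin{enumerate}
\item For every $L$ and $\varepsilon>0$ there is a periodic set of density at least $1-\varepsilon$ such that, for all $K\geq0$ in this set, the law of $(\zeta^K_1,\ldots,\zeta^K_L)$ is within $\varepsilon$ of uniform in total variation.
\item As $K\to\infty$ along a set of density one, $(\xi,\zeta^K)$ converges in law to $(\xi,\upsilon)$, where $\upsilon$ has law $\lambda$ and is independent of $\xi$.
\item Almost surely, $N^{-1}\sum_{K=0}^{N-1}\delta_{\zeta^K}$ converges weakly to $\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
Exceptional iterates cannot be avoided. If the $\xi_n$ are independent with mean $m\neq0$ and $K$ is a power of $2$, then $\zeta^K_1=\xi_1\xi_{K+1}$ has mean $m^2$.
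\end{remark}

Each of the three conclusions implies that the Ces\`aro averages of the laws of $\zeta^K$ converge to $\lambda$. Even this weaker property can fail when either assumption is removed.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item If $\xi$ is ergodic and satisfies (A1) but not (A2), then it has a $\pm1$-valued factor that satisfies (A1) and whose Ces\`aro averages do not converge to $\lambda$.
\item There is a non-constant sequence, ergodic for every power of the shift, whose Ces\`aro averages do not converge to $\lambda$.
\end{enumerate}
\end{proposition}

We turn to the long-run behaviour of a single walk $Y_K$, with $K$ of either sign. For $n\leq2^j$, the increment $\eta_{K,n}$ depends on $K$ only modulo $2^j$. The walk $Y_K$ is therefore defined for every $K$ in the ring $\ZZ_2$ of $2$-adic integers.

\begin{theorem}\label{rows}
Assume (A1) and (A2).
\begin{enumerate}
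\item For every $L$ and $\varepsilon>0$ there is a deterministic periodic set of integers, of density at least $1-\varepsilon$, with the following property. Almost surely, for all $K$ in this set, the upper and lower frequencies of each word of length $L$ in $(\eta_{K,n})_{n\geq1}$ are within $\varepsilon$ of $2^{-L}$.
\item There is a deterministic set $G\subset\ZZ_2$ of full Haar measure such that, almost surely, $(\eta_{K,n})_{n\geq1}$ is a normal sequence for all $K\in G$. In particular, $Y_{K,n}/n\to0$ for all such $K$.
\end{enumerate}
\end{theorem}

Finally, the limit theorem \eqref{fclt} can be recovered from one frozen realisation of the input. The only randomness left is the number of iterations.

\begin{corollary}\label{quenched}
Assume (A1) and (A2), fix $L$, and let
$$W^K_n=\sum_{m=L+1}^{L+n}\big(\eta_{-K,K+m},\ldots,\eta_{-K-L,K+m}\big).$$
For almost every fixed $\xi$ the following holds. If $K$ is uniform on $\{0,\ldots,N-1\}$, then as $N\to\infty$ and then $n\to\infty$, the process $(W^K_{\lfloor nt\rfloor}/\sqrt n)_{t\in[0,1]}$ converges weakly to a standard $(L+1)$-dimensional Brownian motion.
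\end{corollary}

Theorem \ref{backward} and Corollary \ref{quenched} are proved in Section \ref{main}. Proposition \ref{sharp} and Theorem \ref{rows} are proved in Section \ref{proofs}.

\section{The model setup}\label{setup}

We now allow a larger alphabet, a general linear rule and a lattice of any dimension. As in \cite{CHS}, the increments lie in a group of prime order $p$. We write it additively and identify it with the field $\FF_p$.

Let $(T^n)_{n\in\ZZ^d}$ be a measure-preserving action on a standard probability space. A Laurent polynomial $R=\sum_nc_nx^n$ in $d$ variables over $\FF_p$ acts on configurations $z\in\FF_p^{\ZZ^d}$, and on $\FF_p$-valued random variables $Z$, by
$$(Rz)_m=\sum_nc_nz_{m-n},\qquad RZ=\sum_nc_n\,Z\circ T^{-n}.$$
The \emph{exponents} of $R$ are the $n$ with $c_n\neq0$. We order $\ZZ^d$ lexicographically, and call $R$ \emph{normalised} if its smallest exponent is $0$ and $c_0=1$.

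A \emph{rule} is a Laurent polynomial $\Phi$ with at least two exponents. We denote by $\Gamma(\Phi)$ the subgroup of $\ZZ^d$ generated by their differences. The backward bootstrap operator corresponds to $\Phi=1-x$, for which $\Gamma(\Phi)=\ZZ$.

Throughout, $q$ denotes a power of $p$ (possibly $1$). As in the earlier work on randomisation, we rely on the identity
\begin{equation}\label{frob}
\Phi(x)^q=\Phi(x^q).
\end{equation}

Fix a $T$-invariant $\sigma$-field $\cY$. It is needed only for composite alphabets and may be taken trivial on a first reading. Entropies are computed in base $p$. We write $\sH(Z|\cC)$ for the entropy of the conditional law of $Z$ given a $\sigma$-field $\cC$. This is a random variable, and its mean is the usual conditional entropy $H(Z|\cC)$. Mutual information is denoted by $I$.

For a random variable $Z$ with finitely many values, let
$$\cP_q(Z)=\cY\vee\sigma\big(Z\circ T^{qn}:n<0\big),\qquad h_q(Z)=H\big(Z|\cP_q(Z)\big).$$
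We have the standard formula
\begin{equation}\label{rate}
h_q(Z)=\lim_{N\to\infty}N^{-d}\,H\big((Z\circ T^{qn})_{n\in[0,N)^d}\,\big|\,\cY\big).
\end{equation}
Indeed, expand the entropy on the right by the chain rule, in lexicographic order. Every term is at least $h_q(Z)$, and by martingale convergence the terms far from the boundary are close to $h_q(Z)$. Note that $h_q(Z\circ T^m)=h_q(Z)$ for all $m$.

\begin{proposition}\label{basic}
Let $Z$ take values in $\FF_p$.
\begin{enumerate}
\item $h_{pq}(Z)\geq h_q(Z)$.
\item If $R$ is normalised and $W=R(x^q)Z$, then $W-Z$ is $\cP_q(Z)$-measurable and $\cP_q(W)\subset\cP_q(Z)$.
\item $h_q(R(x^q)Z)=h_q(Z)$ for every $R\neq0$.
\item For $k\geq0$, $h_q(\Phi^kZ)$ depends only on $k$ modulo $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) holds because $\cP_{pq}(Z)\subset\cP_q(Z)$, and (2) because the non-zero exponents of $R$ are positive. In (3) we may assume that $R$ is normalised, and then (2) gives $h_q(W)\geq h_q(Z)$. The reverse inequality follows from \eqref{rate}, since the values of $W$ on a cube are determined by those of $Z$ on a cube with a boundedly longer side. (4) follows from (3) and \eqref{frob}.
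\end{proof}

Given $\Phi$ and $Z$, define the \emph{deficit}
$$D_j(k)=1-h_{p^j}(\Phi^kZ).$$
By Proposition \ref{basic} it is a function of $k$ modulo $p^j$, and hence a function on the $p$-adic integers $\ZZ_p$. It lies in $[0,1]$ and is non-increasing in $j$. Our aim is to show that it tends to $0$ almost everywhere.

The first tool says that a small change in a conditional entropy rarely changes its random version by much. It is important that the bound is linear.

\begin{lemma}\label{stable}
For every $\delta>0$ there is $C=C(p,\delta)$ such that, for every $\FF_p$-valued $V$ and all $\sigma$-fields $\cC\subset\cD$,
$$\PP\big(|\sH(V|\cC)-\sH(V|\cD)|\geq\delta\big)\leq C\big(H(V|\cC)-H(V|\cD)\big).$$
\end{lemma}
\begin{proof}
The difference on the right is the expected relative entropy of the law of $V$ given $\cD$ with respect to its law given $\cC$. By Pinsker's inequality and the uniform continuity of entropy, this relative entropy is at least some $c(p,\delta)>0$ on the event on the left.
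\end{proof}

The next proposition is the main estimate. It considers sampling the field more sparsely, both with and without one application of the rule. If neither operation gains much entropy, then a site that is at all unpredictable forces a neighbouring site to be almost uniform. Its proof is in Section \ref{proofs}.

\begin{proposition}\label{key}
Let $\Phi$ be a normalised rule, and let $b$ be a power of $p$ such that the exponents of $\Phi$ lie in a translate of $\{0,\ldots,b-1\}^d$. For an $\FF_p$-valued $Z$, put
$$u=\sH\big(Z|\cP_q(Z)\big),\qquad\gamma=h_{bq}(Z)+h_{bq}(\Phi^qZ)-2h_q(Z).$$
Then, for every non-zero exponent $r$ of $\Phi$ and every $\delta\in(0,1/2]$,
$$\PP\big(u\circ T^{-qr}\geq\delta,\ u\leq1-\delta\big)\leq C\gamma,$$
where $C$ depends only on $p$, $d$, $b$ and $\delta$.
\end{proposition}

Almost sure statements will come from the following counting bound, also proved in Section \ref{proofs}. We write $\ch(a)=\exp(2\pi ia/p)$ for $a\in\FF_p$.

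\begin{proposition}\label{count}
Let $d=1$, let $T^q$ be ergodic and let $Z$ take values in $\FF_p$. Put $z_n=Z\circ T^{qn}$ and fix an integer $C\geq1$. For each $N$, let $\mathcal{S}_N$ be a family of at most $e^{o(N)}$ sums
$$S=\sum_{m=0}^{N-1}w_m\,\ch(\ell_m(z)).$$
In each sum, the $\ell_m$ are deterministic, linearly independent linear forms in $z_{-CN},\ldots,z_{CN}$, and the $w_m$ are $\cY$-measurable with $|w_m|=1$. Then, almost surely,
$$\limsup_{N\to\infty}\max_{S\in\mathcal{S}_N}\frac{|S|}N\leq\sqrt{8C\,(1-h_q(Z))\ln p}.$$
\end{proposition}

We close the section with an observation on the ergodicity assumption.

\begin{lemma}\label{powers}
Let $\Gamma$ be a subgroup of $\ZZ^d$. If $p\Gamma$ acts ergodically, then so does $q\Gamma$ for every power $q$ of $p$.
\end{lemma}
\begin{proof}
Otherwise the finite abelian $p$-group $\Gamma/q\Gamma$ acts on the non-zero space of centred $q\Gamma$-invariant functions in $L^2$, and has an eigenfunction $g$ there. Since $\Gamma$ is ergodic, $|g|$ is constant and the character of $g$ is non-trivial. Some power of $g$ then has a character of order exactly $p$. That power is $p\Gamma$-invariant and not constant, a contradiction.
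\end{proof}

\section{A randomisation theorem}\label{main}

All our convergence results follow from the next statement.

\begin{theorem}\label{core}
Let $\Phi$ be a rule such that $p\Gamma(\Phi)$ acts ergodically, and let $Z$ be an $\FF_p$-valued random variable with $h_1(Z)>0$. Then $D_j(\kappa)\downarrow0$ for Haar-almost every $\kappa\in\ZZ_p$.
\end{theorem}

\begin{proof}
Multiplying $\Phi$ by a non-zero monomial changes neither $D_j$ nor $\Gamma(\Phi)$, so we assume that $\Phi$ is normalised. Take $b$ as in Proposition \ref{key} and let $q_j=b^j$. Write $\kappa=\sum_ja_jq_j$ with $0\leq a_j<b$. Under Haar measure the digits $a_j$ are independent and uniform. Define
$$Z_0=Z,\qquad Z_{j+1}=\Phi^{a_jq_j}Z_j,\qquad u_j=\sH\big(Z_j|\cP_{q_j}(Z_j)\big),\qquad s_j=\EE[u_j]=h_{q_j}(Z_j).$$
Here and below, $\PP$ and $\EE$ refer to the original space, with $\kappa$ held fixed. The sequence $s_j$ is non-decreasing, $s_0>0$, and we must show that $s_j\to1$ for almost every $\kappa$.

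\underline{(1) The entropy gains are summable.}

Let $\gamma_j$ be the quantity $\gamma$ of Proposition \ref{key} for $Z_j$ and $q_j$. It depends only on $a_0,\ldots,a_{j-1}$, and it is the sum of the values that $s_{j+1}-s_j$ takes for $a_j=0$ and for $a_j=1$. The other digits also give non-negative increments. Hence
$$\sum_j\int\gamma_j\,d\kappa\leq b\sum_j\int(s_{j+1}-s_j)\,d\kappa\leq b.$$
For the rest of the proof we fix a $\kappa$ with $\sum_j\gamma_j<\infty$. By Proposition \ref{key}, for every non-zero exponent $r$ and every $\delta\in(0,1/2]$,
\begin{equation}\label{sum1}
\sum_j\PP\big(u_j\circ T^{-q_jr}\geq\delta,\ u_j\leq1-\delta\big)<\infty.
\end{equation}
By stationarity, the $j$th term is at least $\PP(u_j\geq\delta)-\PP(u_j>1-\delta)$. Therefore
\begin{equation}\label{sum2}
\sum_j\PP(\delta\leq u_j\leq1-\delta)<\infty.
\end{equation}

\underline{(2) The unpredictable sites settle down.}

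Let $f_j$ be the indicator of $\{u_j\geq1/2\}$. Since $f_j$ and its translates have the same mean, \eqref{sum1} with $\delta=1/2$ gives
\begin{equation}\label{sum3}
\sum_j\|f_j\circ T^{-q_jr}-f_j\|_1<\infty.
\end{equation}
By \eqref{frob} and Proposition \ref{basic}(2), we have $u_j=\sH(Z_{j+1}|\cP_{q_j}(Z_j))$ and $\cP_{q_{j+1}}(Z_{j+1})\subset\cP_{q_j}(Z_j)$. Lemma \ref{stable} thus yields
$$\PP(|u_{j+1}-u_j|\geq1/4)\leq C(s_{j+1}-s_j).$$
If $f_{j+1}\neq f_j$, then either $|u_{j+1}-u_j|\geq1/4$ or $1/4\leq u_j\leq3/4$. Together with \eqref{sum2}, this shows that
\begin{equation}\label{sum4}
\sum_j\|f_{j+1}-f_j\|_1<\infty.
\end{equation}
So $f_j$ converges in $L^1$ to an indicator function $f$. Since \eqref{sum2} holds for every small $\delta$, we also have $\|u_j-f_j\|_1\to0$. Consequently
\begin{equation}\label{mass}
\EE[f]=\lim_js_j>0,
\end{equation}
and it remains to show that $f$ is constant.

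\underline{(3) The limit is approximately periodic.}

Fix a non-zero exponent $r$ and let $A_jg=(g+g\circ T^{-q_jr})/2$. These operators are contractions of $L^1$. For $J<L$, telescoping gives
$$\|A_J\cdots A_{L-1}f_L-f_J\|_1\leq\sum_{j\geq J}\|A_jf_{j+1}-f_j\|_1,$$
and the series converges by \eqref{sum3} and \eqref{sum4}. Since $f_j\to f$ and all the functions involved take values in $[0,1]$,
\begin{equation}\label{cube}
\lim_{J\to\infty}\limsup_{L\to\infty}\|A_J\cdots A_{L-1}f-f\|_2^2=0.
\end{equation}
Let $\rho$ be the spectral measure of $f$, on $\mathbb{R}^d/\ZZ^d$. The squared norm in \eqref{cube} equals
$$\int\Big|1-\prod_{j=J}^{L-1}\frac{1+\exp(-2\pi i\,b^j\,r\cdot\theta)}2\Big|^2\rho(d\theta).$$
Let $B_r$ be the set of $\theta$ such that $b^jr\cdot\theta$ is never an integer. Multiplying a real number by $b$ multiplies its distance to $\ZZ$ by $b$, as long as this distance is below $1/(2b)$. So, for $\theta\in B_r$, the distance from $b^jr\cdot\theta$ to $\ZZ$ is at least $1/(2b)$ infinitely often. The product above then tends to $0$ as $L\to\infty$, whatever $J$ is. Fatou's lemma and \eqref{cube} give $\rho(B_r)=0$.

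The exponents $r$ generate $\Gamma(\Phi)$. Hence $\rho$-almost every $\theta$ defines a character that is trivial on $b^j\Gamma(\Phi)$ for all large $j$. This means that $f$ is the $L^2$ limit of its projections on the spaces of $b^j\Gamma(\Phi)$-invariant functions. By Lemma \ref{powers}, these projections are constants. So $f$ is constant, and \eqref{mass} forces $f=1$ and $s_j\to1$.
\end{proof}

Now let $\xi=(\xi_n)_{n\in\ZZ^d}$ be a stationary field with values in $\FF_p$. We realise it on its canonical space, so that $\xi_n=\xi_0\circ T^n$. We write $\lambda$ for the uniform product measure.

\begin{theorem}\label{random}
Let $\Phi$ be a rule. Assume that $\xi$ has positive entropy and that $p\Gamma(\Phi)$ acts ergodically.
\begin{enumerate}
\item For every finite $\Lambda\subset\ZZ^d$ and $\varepsilon>0$ there is a periodic set of density at least $1-\varepsilon$ such that, for all $k\geq0$ in this set, the law of $\Phi^k\xi$ on $\Lambda$ is within $\varepsilon$ of uniform in total variation.
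\item As $k\to\infty$ along a set of density one, the law of $(\xi,\Phi^k\xi)$ converges to the product of the law of $\xi$ and $\lambda$.
\item If $d=1$, then almost surely $N^{-1}\sum_{k=0}^{N-1}\delta_{\Phi^k\xi}$ converges weakly to $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The non-trivial characters of $\FF_p^{\ZZ^d}$ are the maps $z\mapsto\ch((\chi z)_0)$, where $\chi$ is a non-zero Laurent polynomial. Fix $\chi$, and put
$$Z=\chi\xi_0,\qquad V_k=\ch\big((\chi\Phi^k\xi)_0\big)=\ch(\Phi^kZ).$$
For later use we keep a general $\cY$ and assume that $h_1(\xi_0)>0$; the theorem itself needs only the trivial $\cY$. By Proposition \ref{basic}(3) we have $h_1(Z)=h_1(\xi_0)$, so Theorem \ref{core} applies to $Z$.

(1) For all $j$ and $k$ we have $H(\Phi^kZ|\cY)\geq1-D_j(k)$. The inequalities of Pinsker and Jensen give
\begin{equation}\label{mean}
\EE\big|\EE[V_k|\cY]\big|\leq\sqrt{2D_j(k)\ln p}.
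\end{equation}
For large $j$, the right-hand side is as small as we like outside an arbitrarily small proportion of the residues modulo $p^j$. Only finitely many characters depend on $\Lambda$ alone, so (1) follows by Fourier inversion.

(2) For $m\geq1$, the product $V_{k+m}\overline{V_k}$ is the variable $V_k$ associated with the non-zero polynomial $(\Phi^m-1)\chi$. Fix $M$. By \eqref{mean}, the Gram matrix of $V_{k+1},\ldots,V_{k+M}$ has norm at most $2$ for all $k$ in a set of density one. For such $k$ and every $g\in L^2$,
$$\sum_{m=1}^M|\EE[gV_{k+m}]|^2\leq2\|g\|_2^2.$$
Averaging over $k$ and then letting $M\to\infty$, we find that $|\EE[gV_k]|^2$ tends to $0$ in the Ces\`aro sense, hence along a set of density one. A diagonal argument over the countably many characters $g$ of $\xi$ and the countably many $\chi$ gives (2).

(3) Let $q=p^j$. By Lemma \ref{powers}, $T^q$ is ergodic. Let $C$ be the largest absolute value of an exponent of $\Phi$. For $0\leq a<q$, \eqref{frob} gives
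$$\Phi^{a+qm}Z=\Phi(x^q)^m(\Phi^aZ).$$
This is a linear form in the variables $(\Phi^aZ)\circ T^{qn}$ with $|n|\leq Cm$. As $m$ varies, these forms are linearly independent, because the powers of a non-constant Laurent polynomial are. We apply Proposition \ref{count} to each residue $a$. For any $\cY$-measurable $w_k$ of modulus one, we obtain that almost surely
\begin{equation}\label{path}
\limsup_{N\to\infty}\frac1N\Big|\sum_{k=0}^{N-1}w_kV_k\Big|\leq\inf_j\ p^{-j}\sum_{a=0}^{p^j-1}\sqrt{8CD_j(a)\ln p}=0.
\end{equation}
Taking $w_k=1$ and using Weyl's criterion gives (3).
\end{proof}

Theorem \ref{backward} is the case $p=2$, $d=1$, $\Phi=1+x^{-1}$.

\begin{proof}[Proof of Corollary \ref{quenched}]
For $0\leq i\leq L<m$ we have $\eta_{-K-i,K+m}=(\Delta^{-i}\zeta^K)_m$. So the first $n$ steps of $W^K$ are a fixed function of finitely many coordinates of $\zeta^K$. By Theorem \ref{backward}(3), as $N\to\infty$ they converge in law to the same function of a sequence $\upsilon$ with law $\lambda$.

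The sequence $\Delta^{-L}\upsilon$ also has law $\lambda$. The limit is the bootstrap walk $(Y_L,\ldots,Y_0)$ built from this sequence, with its first $L$ steps removed. The convergence of \eqref{fclt} completes the proof.
\end{proof}

We finish with composite alphabets. Consider the alphabet $\FF_{p_1}\times\cdots\times\FF_{p_s}$, where the primes need not be distinct. Call a cellular automaton $\Psi$ on this alphabet \emph{triangular} if
$$(\Psi z)^i=\Phi_iz^i+G_i(z^1,\ldots,z^{i-1}),\qquad1\leq i\leq s,$$
where $\Phi_i$ is a rule over $\FF_{p_i}$ and $G_i$ is any local map commuting with translations. The maps $G_i$ need not be linear.

\begin{corollary}\label{triangular}
Let $\Psi$ be triangular and let $\xi=(\xi^1,\ldots,\xi^s)$ be a stationary field. Assume that, for each $i$, the group $p_i\Gamma(\Phi_i)$ acts ergodically and $\xi^i$ has positive entropy conditionally on $\cY_i=\sigma(\xi^1,\ldots,\xi^{i-1})$. Then conclusions (1) and (3) of Theorem \ref{random} hold for $\Psi^k\xi$.
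\end{corollary}
\begin{proof}
By induction on $k$, $(\Psi^k\xi)^i-\Phi_i^k\xi^i$ is $\cY_i$-measurable, and so are the lower components of $\Psi^k\xi$. Take a non-trivial character, and let $i$ be the highest component on which it depends. Its value at $\Psi^k\xi$ has the form $w_kV_k$. Here $V_k$ is built from $\Phi_i$ and $\xi^i$ as above, and $w_k$ is $\cY_i$-measurable of modulus one. Now use \eqref{mean} and \eqref{path} with $\cY=\cY_i$.
\end{proof}

\begin{remark}
Corollary \ref{triangular} covers every linear automaton over $\ZZ/m\ZZ$ that keeps at least two terms modulo each prime factor of $m$. To see this, write the residues in mixed radix and put the carries in the $G_i$.

It also covers the backward bootstrap operator $(y_n)\mapsto(y_{n-1}^{-1}y_n)$ on every finite nilpotent group, by a decomposition of the kind used by Pivato \cite{Pivato}. Choose a central series with factors of prime orders $p_1,\ldots,p_s$, and elements $t_i$ that generate these factors. Every element is uniquely $t_1^{a_1}\cdots t_s^{a_s}$ with $0\leq a_i<p_i$. By centrality, the $i$th coordinate of $y^{-1}y'$ is $a_i'-a_i$ plus a function of the lower coordinates.
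\end{remark}

\section{Entropy and counting proofs}\label{proofs}

\subsection*{Proof of Proposition \ref{key}}

Write $\Phi=\sum_nc_nx^n$, $z_n=Z\circ T^{qn}$ and $h=h_q(Z)$. Let
$$W=\Phi^qZ=\sum_nc_nz_{-n},\qquad U=c_rz_{-r}.$$
By Proposition \ref{basic}, both $h_{bq}(Z)$ and $h_{bq}(W)$ lie in $[h,h+\gamma]$.

\underline{(1) The sites of one block are nearly independent.}

Let $Q$ be a cube of side $b$ containing the negatives of the exponents of $\Phi$, and let $M=b^d$. Put $z_Q=(z_i)_{i\in Q}$ and
$$\cC=\cP_{bq}(z_Q),\qquad\cC_i=\cC\vee\sigma\big(z_{i'}:i'\in Q\setminus\{i\}\big).$$
The translates of $Q$ by $b\ZZ^d$ tile the lattice, so \eqref{rate} gives $H(z_Q|\cC)=Mh$. Moreover, $\cC$ contains $\cP_{bq}(W)$, and it contains $\cP_{bq}(z_i)$ for all $i\in Q$. Hence
\begin{equation}\label{upper}
H(z_i|\cC)\leq h+\gamma,\qquad H(W|\cC)\leq h+\gamma.
\end{equation}
By the chain rule and subadditivity, $H(z_i|\cC_i)\geq Mh-(M-1)(h+\gamma)$. Since $W-z_0$ is $\cC_0$-measurable, we obtain
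\begin{equation}\label{lower}
H(U|\cC_{-r})\geq h-(M-1)\gamma,\qquad H(W|\cC_0)\geq h-(M-1)\gamma.
\end{equation}
Now $W-U$ is $\cC_{-r}$-measurable and $U$ is $\cC_0$-measurable. It follows from \eqref{upper} and \eqref{lower} that
\begin{equation}\label{info}
I(U;W-U|\cC)+I(U;W|\cC)\leq2M\gamma.
\end{equation}

\underline{(2) A dichotomy.}

Consider any pair $(U',W')$ with values in $\FF_p^2$ such that $I(U';W'-U')=I(U';W')=0$. Then the law of $W'-a$ is the same for every $a$ in the support of $U'$. If $U'$ is not constant, the law of $W'$ is invariant under a non-zero translation. Since $p$ is prime, it is then uniform.

By compactness, there is therefore $c=c(p,\delta)>0$ such that
$$H(U')\geq\delta/2\ \text{ and }\ H(W')\leq1-\delta/2\quad\Longrightarrow\quad I(U';W'-U')+I(U';W')\geq c.$$
We apply this to the conditional law of $(U,W)$ given $\cC$. With \eqref{info}, it gives
\begin{equation}\label{dich}
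\PP\big(\sH(U|\cC)\geq\delta/2,\ \sH(W|\cC)\leq1-\delta/2\big)\leq2M\gamma/c.
\end{equation}

\underline{(3) Changing the conditioning.}

By stationarity and Proposition \ref{basic}(2),
$$u\circ T^{-qr}=\sH(U|\cP_q(U)),\qquad u=\sH(W|\cP_q(Z)).$$
The $\sigma$-field $\cP_{bq}(U)$ is contained in both $\cP_q(U)$ and $\cC$. The entropy of $U$ given this $\sigma$-field is at most $h+\gamma$. By \eqref{lower}, it exceeds each of $H(U|\cP_q(U))=h$ and $H(U|\cC)$ by at most $M\gamma$. Two applications of Lemma \ref{stable}, with $\delta/4$, give
$$\PP\big(|u\circ T^{-qr}-\sH(U|\cC)|\geq\delta/2\big)\leq C\gamma.$$
In the same way, $\cP_{bq}(W)$ is contained in both $\cP_q(Z)$ and $\cC$, so that
$$\PP\big(|u-\sH(W|\cC)|\geq\delta/2\big)\leq C\gamma.$$
These two bounds and \eqref{dich} prove the proposition.

\subsection*{Proof of Proposition \ref{count}}

Let $\varphi$ be the conditional probability, given $\cP_q(Z)$, of the value that $Z$ actually takes. Then $\EE[-\log_p\varphi]=h$, where $h=h_q(Z)$. Put $n=CN$. Given $\cY$ and $(z_i)_{i<-n}$, the conditional probability of the observed word $(z_{-n},\ldots,z_n)$ is
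$$\Pi_N=\prod_{|i|\leq n}\varphi\circ T^{qi}.$$
Fix $\varepsilon>0$ and let $E_N=\{\Pi_N\leq p^{-(2n+1)(h-\varepsilon)}\}$. By Birkhoff's theorem for $T^q$ and $T^{-q}$, almost surely $E_N$ occurs for all large $N$.

Consider one sum $S$ and freeze its weights. If the word were uniform on $\FF_p^{2n+1}$, the terms of $S$ would be independent, centred and of modulus one. By Hoeffding's inequality for the real and imaginary parts, at most $4e^{-Nt^2/4}p^{2n+1}$ words give $|S|\geq tN$. Conditioning on $\cY$ and $(z_i)_{i<-n}$, we deduce that
$$\PP\big(E_N,\ |S|\geq tN\big)\leq4e^{-Nt^2/4}\,p^{(2CN+1)(1-h+\varepsilon)}.$$
If $t^2>8C(1-h+\varepsilon)\ln p$, this bound is exponentially small in $N$. It remains summable after a union bound over $\mathcal{S}_N$. We conclude by the Borel--Cantelli lemma, letting $\varepsilon\downarrow0$.

\subsection*{Proof of Theorem \ref{rows}}

We use additive notation, with $p=2$, $\Phi=1-x$ and $\cY$ trivial. For every $K\in\ZZ_2$, the $K$th row is given by the identity of formal power series
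$$\sum_{n\geq1}\eta_{K,n}x^n=(1-x)^{-K}\sum_{n\geq1}\xi_nx^n.$$
Fix a non-zero polynomial $\chi=\sum_i\chi_ix^i$, and let $D^\chi_j$ be the deficit of $\chi\xi_0$. We claim that almost surely, for all $j$ and all $K\in\ZZ_2$,
\begin{equation}\label{rowbound}
\limsup_{N\to\infty}\frac1N\Big|\sum_{\deg\chi<n\leq N}\ch\Big(\sum_i\chi_i\,\eta_{K,n-i}\Big)\Big|\leq\sqrt{8D^\chi_j(-K)\ln2}.
\end{equation}

Let $q=2^j$, fix $0\leq a<q$, and consider those $K$ with $-K\equiv a$ modulo $q$. By \eqref{frob},
$$(1-x)^{-K}=(1-x)^aR_K(x^q),$$
where $R_K$ is a power series with constant term $1$. Put $Z=\Phi^a\chi\xi_0$ and $n_0=a+\deg\chi$. The coefficient of $x^n$ in $(1-x)^a\chi(x)\sum_{m\geq1}\xi_mx^m$ equals $Z\circ T^n$ when $n>n_0$. When $n\leq n_0$, it depends only on $\xi_1,\ldots,\xi_{n_0}$.

Fix $t$ with $n_0<t\leq n_0+q$, and let $z_m=Z\circ T^{t+qm}$. Multiplying by $R_K(x^q)$, we find that for $m\geq0$,
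$$\sum_i\chi_i\,\eta_{K,t+qm-i}=\ell_{K,m}(z)+g_{K,m}(\xi_1,\ldots,\xi_{n_0}).$$
Here $g_{K,m}$ is a deterministic function, and $\ell_{K,m}(z)$ is $z_m$ plus a linear combination of $z_0,\ldots,z_{m-1}$. For each $K$, the forms $\ell_{K,m}$ are therefore linearly independent.

For $m<N$, both $\ell_{K,m}$ and $g_{K,m}$ depend on $K$ only modulo a power of $2$ of size $O(N)$. Let $\mathcal{S}_N$ consist of the sums
$$\sum_{m=0}^{N-1}\ch(g_{K,m}(v))\,\ch(\ell_{K,m}(z)),$$
as $K$ ranges over the chosen class and $v$ over $\FF_2^{n_0}$. This family has $O(N)$ members and its weights are deterministic. We apply Proposition \ref{count} with $C=1$, noting that $1-h_q(Z)=D_j^\chi(a)$. Summing over the $q$ values of $t$ proves \eqref{rowbound}.

Let $G$ be the set of $K$ such that $D^\chi_j(-K)\to0$ for every $\chi\neq0$. It has full measure by Theorem \ref{core}, and (2) follows from \eqref{rowbound} and Weyl's criterion.

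For (1), Theorem \ref{core} lets us choose $j$ with the following property. On a proportion at least $1-\varepsilon$ of the residues modulo $2^j$, the right-hand side of \eqref{rowbound} is at most $\varepsilon$ for all non-zero $\chi$ of degree less than $L$. Fourier inversion on $\FF_2^L$ completes the proof.

\subsection*{Proof of Proposition \ref{sharp}}

We again use additive notation, now with $\Phi=1+x^{-1}$.

\underline{(1) A periodic factor.}

Since $T$ is ergodic and $T^2$ is not, there is an event $A$ with $T^{-1}A=A^c$. We have $\xi_0=\xi_01_A+\xi_01_{A^c}$. By subadditivity of entropy, one of the two summands generates a sequence $\xi'$ of positive entropy.

Let $F$ be the set of one-sided sequences that vanish at all even sites or at all odd sites. It is closed and $\lambda(F)=0$. For even $K$, $\Phi^K$ is a polynomial in $x^{-2}$, so the $K$th iterate of $\xi'$ lies in $F$. Every limit point of the Ces\`aro averages thus gives $F$ mass at least $1/2$.

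\underline{(2) Zero entropy.}

Let $\alpha=\sum_{i\geq1}2^{-i!}$ and let $\omega$ be uniform on $\mathbb{R}/\ZZ$. Put $\xi_n=1_{[0,1/2)}(\omega+n\alpha)$. Since $\alpha$ is irrational, this sequence is ergodic for every power of the shift.

For $q=2^{i!}$, the distance from $q\alpha$ to $\ZZ$ is at most $2q^{-i}$. Hence
$$\PP(\Phi^q\xi_0\neq0)=\PP(\xi_q\neq\xi_0)\leq4q^{-i}.$$
For $q\leq K<q^2$, the variable $\Phi^K\xi_0$ is a sum of at most $q^2$ translates of $\Phi^q\xi_0$. It is therefore non-zero with probability at most $4q^{2-i}$. As $i\to\infty$, the Ces\`aro averages of length $q^2$ converge to the point mass at the zero sequence.

\end{document}
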